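\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\title[Dynamical Mordell-Lang and simple multipliers]{The dynamical
Mordell-Lang problem for maps with a simple multiplier}
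\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mordell-Lang conjecture, birational maps, dynamical degrees, heights}
\subjclass[2020]{Primary 37P55; Secondary 14E07, 11G50}

\begin{document}

\begin{abstract}
We prove the dynamical Mordell-Lang conjecture for Zariski dense orbits of exponential height growth under birational maps whose dynamical degrees satisfy $\lambda_1=\lambda_2>\lambda_3$. On threefolds we treat every birational map with $\lambda_2\ne\lambda_1^2$, for dense orbits of maximal height growth that can also be iterated backwards. These results hold in every characteristic. For primitive \'etale maps over $\C$ whose cohomological Lyapunov multipliers are distinct and different from $1$, we extend the theorem of Bell, Ghioca and Tucker to all Cartesian powers of a dense orbit. The proofs combine heights with intersection theory.
\end{abstract}

\maketitle

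\section{Introduction}
\label{intro}

Let $\Phi:X\dashrightarrow X$ be a dominant rational self-map of an irreducible variety. Let $x$ be a point such that $\Phi$ is defined at each of the points $x_n:=\Phi^n(x)$, $n\in\N$. The orbit $\cO_\Phi(x)=\{x_n:n\in\N\}$ is called \emph{generic} if each proper closed subset of $X$ contains $x_n$ for only finitely many $n$. The dynamical Mordell-Lang conjecture of Ghioca and Tucker \cite{GT}, extended to rational maps, amounts to the following statement.

\begin{conjecture}
\label{DML}
In characteristic $0$, every Zariski dense orbit is generic.
\end{conjecture}

Bell \cite{Bell} proved this for automorphisms of affine varieties, and Bell, Ghioca and Tucker \cite{BGT} proved it for \'etale endomorphisms. Xie settled the polynomial endomorphisms of the plane \cite{Xie14,Xie17}. For recent work on curves and split maps see \cite{XYZ,YZ}, and for a survey see \cite{XieSurvey}. The statement fails in characteristic $p$, where Gao and Yang \cite{GY} have conjectured a sufficient condition for it.

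The method of \cite{BGT} interpolates the orbit $p$-adically. To apply it to a birational map, one needs a prime modulo which the orbit stays away from the locus where $\Phi$ is not a local isomorphism. No general way of finding such a prime is known. A second method compares the growth of different heights along the orbit. Xie and Yang \cite{XY} and Song, Xie and Yang \cite{SXY} used it for endomorphisms of projective varieties, mainly when the target is a curve or the system is a product. We develop this second method for rational maps and arbitrary targets.

Let $d=\dim X$, and let $\lambda_0=1,\lambda_1,\dots,\lambda_d$ be the dynamical degrees of $\Phi$. The ratios $\mu_i=\lambda_i/\lambda_{i-1}$ satisfy $\mu_1\ge\dots\ge\mu_d$. They are the \emph{(cohomological Lyapunov) multipliers} of $\Phi$, introduced in \cite{XieRec}. A multiplier is \emph{simple} if it occurs only once in this list; thus $\mu_1$ is simple exactly when $\lambda_2<\lambda_1^2$. For an ample height $h\ge1$, the (upper) \emph{arithmetic degree} of $x$ is
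$$\alpha(x)=\limsup_{n\to\infty}h(x_n)^{1/n}.$$
When $\Phi$ is birational, we say that $x$ \emph{has a full orbit} if $(x_n)$ extends to a sequence indexed by $\Z$ such that $\Phi$ is a local isomorphism at each $x_n$ and $\Phi(x_n)=x_{n+1}$.

\begin{theorem}
\label{main}
Let $X$ be a smooth projective variety of dimension $d\ge3$ over an infinite finitely generated field $K$ of any characteristic. Let $\Phi:X\dashrightarrow X$ be a birational map with $\lambda_2<\lambda_1^2$ and $\lambda_3<\lambda_1$. Let $x\in X(K)$ have a Zariski dense orbit with $\alpha(x)>\lambda_2/\lambda_1$. Then $\cO_\Phi(x)$ is generic in each of the following cases:
\begin{enumerate}
\item[(a)] $\lambda_2\le\lambda_1$;
\item[(b)] $\Phi$ contracts no divisor;
\item[(c)] $d=3$ and $x$ has a full orbit.
\end{enumerate}
\end{theorem}

The range $\lambda_2<\lambda_1$ is the easy one, and we need it as a lemma. The substance of the theorem is the range $\lambda_2\ge\lambda_1$, where comparing heights does not by itself give a contradiction. If $\lambda_1=\lambda_2$, the hypothesis on $\alpha(x)$ only asks for exponential growth of the height. In dimension three we obtain the following.

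\begin{cor}
\label{threefolds}
Let $\Phi$ be a birational self-map of a smooth projective threefold over $K$ with $\lambda_2\ne\lambda_1^2$. Suppose that $x\in X(K)$ has a full orbit, that $\cO_\Phi(x)$ is Zariski dense, and that $\alpha(x)=\lambda_1$. Then $\cO_\Phi(x)$ is generic.
\end{cor}

The same method gives new information about \'etale maps in every dimension. The classical Mordell-Lang theorem applies to all Cartesian powers of a finitely generated group, while Conjecture~\ref{DML} concerns a single copy of an orbit. Some hypothesis is needed in higher rank, since the powers of an orbit of $z\mapsto z+1$ already encode all Diophantine equations (see also \cite{SY,Zhang}). Recall that $\Phi$ is \emph{primitive} if there are no dominant rational maps $\pi:X\dashrightarrow Y$ and $g:Y\dashrightarrow Y$, over the algebraic closure of the ground field, with $0<\dim Y<d$ and $\pi\circ\Phi=g\circ\pi$. Call a subset of $\N^r$ \emph{basic} if it is defined by finitely many equations of the forms $n_i=n_j+c$ and $n_i=c$, with $c\in\N$.

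\begin{theorem}
\label{higher rank}
Let $\Phi$ be a primitive \'etale endomorphism of an irreducible quasiprojective variety $X$ over $\C$ of dimension at least $2$. Assume that its multipliers are pairwise distinct and different from $1$. Let $x\in X(\C)$ have a Zariski dense orbit. Then for every $r\ge1$ and every closed subset $V\subset X^r$, the set
$$\{(n_1,\dots,n_r)\in\N^r:(x_{n_1},\dots,x_{n_r})\in V\}$$
is a finite union of basic sets.
\end{theorem}

No assumption on heights is made here. We deduce Theorem~\ref{higher rank} from \cite{BGT} and the next result, in which the target may move with $n$.

\begin{theorem}
\label{moving}
Let $X\subset\bP^M$ be a smooth projective variety of dimension $d\ge2$ over $K$, and let $\Phi:X\dashrightarrow X$ be dominant and primitive. Let $x\in X(K)$ have a generic orbit, and assume that $\alpha(x)$ is not a repeated multiplier of $\Phi$. Then for each $D\ge1$ there are $c>0$ and $n_0$ with the following property. If $n\ge n_0$, and $F$ is a form of degree $D$ over $\Kbar$ that vanishes at $x_n$ but not on all of $X$, then $h(F)\ge c\,h(x_n)$.
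\end{theorem}

These results fall short of Conjecture~\ref{DML}. They say nothing when the relevant multiplier is repeated, as it is for polarized endomorphisms. We also cannot remove the hypothesis on $\alpha(x)$ from Theorem~\ref{main}, although over $\overline{\Q}$ the equality $\alpha(x)=\lambda_1$ for dense orbits was conjectured in \cite{KS}.

Several ingredients come from earlier work. Lemma~\ref{recursive} is a form of Xie's recursive inequalities \cite{XieRec} (see also \cite{MW}), and the use of a density theorem to control its exceptional set also comes from \cite{XieRec}. Lemma~\ref{regular growth} is close to results of Matsuzawa \cite{Mat} and of \cite{SXY}. Limits of heights along ultrafilters are standard in the theory of globally valued fields \cite{GVF}. Cantat \cite{Cantat} and Bell, Rogalski and Sierra \cite{BRS} used relations between divisor classes to build a fibration from invariant hypersurfaces. Our hypersurfaces are not invariant, and their pullbacks acquire exceptional components at each step. We cancel these components over a long finite range of iterates, and show that this is enough to produce a fibration.

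Section~\ref{prelim} collects the inequalities that we need. In Section~\ref{construction} we show that a dense orbit which is not generic produces a hypersurface whose preimages have unusually small degree. Section~\ref{main proof} rules this out and proves Theorem~\ref{main}. Theorem~\ref{moving} is proved in Section~\ref{moving targets}, and Section~\ref{applications} contains Theorem~\ref{higher rank} and further applications.

\begin{notation}
The set $\N$ contains $0$. The field $K$ is infinite and finitely generated over its prime field, and $\Kbar$ is an algebraic closure. Unless stated otherwise, $X\subset\bP^M$ is smooth, projective and geometrically irreducible over $K$, of dimension $d\ge2$, and $\Phi$ is a dominant rational self-map defined over $K$. Degrees are taken with respect to the hyperplane class $H$. The degree of a rational function is that of its polar divisor. We put $\mu_0=\infty$ and $\mu_{d+1}=0$. The letter $C$ denotes a positive constant which may change from line to line.
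\end{notation}

\section{Preliminary results on degrees and heights}
\label{prelim}

\subsection{Intersection numbers}
Let $A$ and $B$ be nef $\R$-divisors on an integral projective variety of dimension $m$, with $(B^m)>0$. Siu's inequality \cite[Theorem 2.2.15]{Laz} states that
\begin{equation}
\label{Siu}
tB-A\text{ is big whenever }t>m\,(A\cdot B^{m-1})/(B^m).
\end{equation}
Its extension to higher codimension by Dang \cite{Dang} gives, for nef $A_1,\dots,A_m$,
\begin{equation}
\label{Dang}
(A_1\cdots A_m)(B^m)\le C\,(A_1\cdots A_i\cdot B^{m-i})(B^i\cdot A_{i+1}\cdots A_m),
\end{equation}
where $C$ depends only on $m$. Both statements hold in every characteristic.

Write $H_k=(\Phi^k)^*H$. This is a nef and big divisor on any normal projective model of $X$ on which $\Phi^k$ becomes a morphism to $X$. We always compute on a model which resolves all the maps involved. Pulling back every factor of an intersection number by $\Phi$ multiplies it by $\deg\Phi=\lambda_d$. By definition,
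$$\deg_i(k)=(H_k^i\cdot H_0^{d-i}),\qquad\lambda_i=\lim_{k\to\infty}\deg_i(k)^{1/k}.$$
The limits exist, are birational invariants, and do not change if $H$ is replaced by another nef and big divisor \cite{DS,Dang,Truong}. If $\Phi$ is birational, then $\lambda_i(\Phi^{-1})=\lambda_{d-i}(\Phi)$. Taking $B=H_L$ in \eqref{Dang} gives
\begin{equation}
\label{mixed}
(H_{2L}^i\cdot H_L^e\cdot H_0^{d-i-e})\le C\deg_i(L)\deg_{i+e}(L),
\end{equation}
with $C$ independent of $L$.

We use two further known results. The first is a consequence of the product formula of \cite{DN,Dang,Truong}; see \cite[Theorem 2.1]{GY}. For the second, see \cite[Corollary 1.5]{BGT15} and \cite[Theorem 5.1]{XieSurvey}.

\begin{proposition}
\label{factor}
Let $\pi:X\dashrightarrow Y$ and $g:Y\dashrightarrow Y$ be dominant, with $\pi\circ\Phi=g\circ\pi$. Then the multipliers of $g$ form a submultiset of those of $\Phi$.
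\end{proposition}

\begin{proposition}
\label{weak}
If $\cO_\Phi(x)$ is Zariski dense and $Z\subsetneq X$ is closed, then $\{n:x_n\in Z\}$ has density zero.
\end{proposition}

\subsection{Heights}
We use Weil heights \cite{Lang} in positive characteristic and Moriwaki heights \cite{Mor} in characteristic $0$. In both cases, line bundles on projective varieties have height functions on $\Kbar$-points, additive and functorial up to $O(1)$. The height attached to a line bundle with a nonzero section is bounded below off the zeros of that section. Hence the height attached to a big $\R$-divisor is bounded below on a dense open set.

We write $h\ge1$ for the height on projective space, and $h(F)$ for the height of the coefficient vector of a form $F$. Northcott's property holds over $K$, so $h(x_n)\to\infty$ along any infinite orbit in $X(K)$. The domain of $\Phi$ is covered by finitely many open sets on which $\Phi$ is given by polynomials. Therefore
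\begin{equation}
\label{one step}
h(\Phi(y))\le C\,h(y)\quad\text{whenever $\Phi$ is defined at $y$.}
\end{equation}

\begin{lemma}
\label{recursive}
Let $0\le j\le d$ and $\mu_{j+1}<a<b<\mu_j$. There are an integer $L\ge1$ and a closed set $Z\subsetneq X$ with the following properties.
\begin{enumerate}
\item Let $y\in X(\Kbar)\setminus Z$, and put $u_i=h(\Phi^{iL}(y))$ for $i=0,1,2$. If $u_1$ is sufficiently large and $u_1\ge a^Lu_0$, then $u_2\ge b^Lu_1$.
\item Suppose that $\Phi$ is birational. For $y\notin Z$, the map $\Phi$ is a local isomorphism at $y,\Phi(y),\dots,\Phi^{2L-1}(y)$. Moreover, let $\Gamma\not\subset Z$ be an irreducible curve, and let $u_i$ be the degree of its strict transform under $\Phi^{iL}$. If $u_1\ge a^Lu_0$, then $u_2\ge b^Lu_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B=b^{-L}H_{2L}+a^LH_0$. Then $(B^d)\ge b^{-jL}a^{(d-j)L}\deg_j(2L)$. Expanding $(H_L\cdot B^{d-1})$ and using \eqref{mixed}, we find
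$$\limsup_{L\to\infty}\left(\frac{(H_L\cdot B^{d-1})}{(B^d)}\right)^{1/L}\le\max_{0\le i<d}\rho_i,
\qquad\rho_i=\frac{\lambda_i\lambda_{i+1}(ab)^{j-i}}{a\lambda_j^2}.$$
Whenever the indices are in range, we have
$$\rho_j=\frac{\mu_{j+1}}{a}<1,\qquad\rho_{j-1}=\frac{b}{\mu_j}<1,\qquad\frac{\rho_i}{\rho_{i-1}}=\frac{\mu_i\mu_{i+1}}{ab}.$$
The last ratio exceeds $1$ for $i<j$ and is less than $1$ for $i>j$. So every $\rho_i$ is less than $1$. By \eqref{Siu}, we can fix $L$ such that $B-3H_L$ is big.

Outside a suitable $Z$ we then have $b^{-L}u_2+a^Lu_0\ge3u_1-C$, which gives (1). Enlarging $Z$ gives the first assertion of (2). For the second, write $B-3H_L$ as the sum of an ample and an effective divisor, and include the image of the latter in $Z$. Intersecting with the strict transform of $\Gamma$ gives $b^{-L}u_2+a^Lu_0\ge3u_1$.
\end{proof}

\subsection{Limits of heights}
\label{limits}
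Let $x\in X(K)$ have an infinite orbit, and let $\cU$ be a nonprincipal ultrafilter on $\N$. The ultrapower $\bK=\Kbar^{\N}/\cU$ is an algebraically closed field containing $\Kbar$. For a point $\zeta=(\zeta_n)$ of a projective space over $\bK$, put
$$\hh(\zeta)=\lim_{\cU}\frac{h(\zeta_n)}{h(x_n)}\in[0,\infty].$$
Call $z\in\bK$ \emph{small} if $\hh(z)=0$. By the usual estimates for heights of sums, products and roots of polynomials, the small elements form an algebraically closed field containing $\Kbar$. A \emph{small field} is an algebraically closed subfield of this field which contains $\Kbar$.

For $k\in\Z$, let $\xi_k\in X(\bK)$ be the class of the sequence $(x_{n+k})_n$. Then $\Phi(\xi_k)=\xi_{k+1}$ and $\hh(\xi_0)=1$. The \emph{locus} of a $\bK$-point over a subfield $\kappa$ is the smallest closed set defined over $\kappa$ which contains it.

\begin{lemma}
\label{key}
Let $\kappa$ be a small field, and let $\zeta_0,\dots,\zeta_r$ be $\bK$-points of projective spaces with $\hh(\zeta_i)<\infty$. Suppose that the locus $V$ of $\zeta=(\zeta_0,\dots,\zeta_r)$ over $\kappa$ has dimension $m\ge1$. Let $A_i$ be the pullback to $V$ of the hyperplane class of the $i$-th factor, and let $B=\sum b_iA_i$ with $b_i\ge0$. Then
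$$\hh(\zeta_0)\,(B^m)\le m\Big(\sum_ib_i\hh(\zeta_i)\Big)(A_0\cdot B^{m-1}).$$
\end{lemma}

\begin{proof}
By continuity we may assume that the $b_i$ are rational, and we may assume that $(B^m)>0$. Let $t>m(A_0\cdot B^{m-1})/(B^m)$ be rational. By \eqref{Siu}, some positive multiple $q(tB-A_0)$ has a nonzero section on $V$. Both $V$ and this section are defined over a field $\Kbar(\tau)$, where $\tau$ is a $\kappa$-point of a projective space.

Let $W$ be the locus of $(\zeta,\tau)$ over $\Kbar$, and let $T$ be the hyperplane class of the last factor. The generic fibre of $W$ over the locus of $\tau$ is $V$, viewed over $\Kbar(\tau)$. So $q(tB-A_0)+NT$ has a nonzero section on $W$ for large $N$. This section does not vanish at $(\zeta,\tau)$. Hence the corresponding height is bounded below at $\cU$-almost all terms of a sequence representing $(\zeta,\tau)$. Divide by $h(x_n)$ and pass to the limit. As $\hh(\tau)=0$, we get $t\sum b_i\hh(\zeta_i)\ge\hh(\zeta_0)$. Now let $t$ decrease.
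\end{proof}

\section{Construction of a slowly growing hypersurface}
\label{construction}

Lemma~\ref{recursive} can fail at the times when the orbit visits $Z$, and these are the very times we want to study. We therefore choose visits to $Z$ which come at the end of a long period of undisturbed growth.

\begin{proposition}
\label{slow}
Let $\Phi$ be birational, with $d\ge3$, $\lambda_2<\lambda_1^2$ and $\lambda_3<\lambda_1$. Let $x\in X(K)$ have an orbit which is Zariski dense but not generic, with $\alpha(x)>\mu_2$. Then $\lambda_2\ge\lambda_1$. Moreover, for each $\delta>\mu_2$ there are pairwise distinct, geometrically irreducible hypersurfaces $V_0,V_1,\dots$ of $X$, defined over $K$, such that for all $k\ge0$:
\begin{enumerate}
\item $\Phi$ is a local isomorphism at the generic point of $V_{k+1}$, and maps it to the generic point of $V_k$;
\item $V_k\cap\cO_\Phi(x)$ is Zariski dense in $V_k$;
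\item $\deg V_k\le C\delta^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $b$ with $\max(\mu_2,\lambda_3,\lambda_2/\delta)<b<\lambda_1$. If $\lambda_2<\lambda_1$, require also that $b>\lambda_2$. Choose $a$ with $\mu_2<a<\min(b,\alpha(x))$, and let $L$ and $Z$ be given by Lemma~\ref{recursive} for $j=1$. Enlarge $Z$ so that it contains infinitely many points of the orbit. Choose $r$ such that $y_i:=x_{r+iL}$ lies in $Z$ for infinitely many $i$, and put $u_i=h(y_i)$.

Call $i$ a \emph{rise} if $u_{i+1}\ge a^Lu_i$. The rises have positive upper density, since otherwise \eqref{one step} would give $\alpha(x)\le a$. If $i$ is a large rise and $y_i\notin Z$, then $u_{i+2}\ge b^Lu_{i+1}$, and in particular $i+1$ is a rise.

By Proposition~\ref{weak}, for each $\ell$ there are arbitrarily large rises $i$ with $y_i,\dots,y_{i+\ell}\notin Z$. Take such an $i$, and let $j=j(\ell)$ be the first index after $i$ with $y_j\in Z$. Then
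$$y_{j-s}\notin Z\quad\text{and}\quad u_{j-s}\le b^{-sL}u_j\qquad(1\le s\le\ell).$$
We may take $j(\ell)$ increasing. Let $\cU$ be a nonprincipal ultrafilter containing $\{r+j(\ell)L:\ell\ge1\}$. In the notation of \S\ref{limits}, we have $\xi_0\in Z$ and $\xi_{-sL}\notin Z$ for all $s\ge1$. Hence $\Phi$ is a local isomorphism at $\xi_{-k}$ for all $k\ge1$. Using \eqref{one step} between consecutive multiples of $L$, we also get
\begin{equation}
\label{decay}
\hh(\xi_{-k})\le Cb^{-k}\qquad(k\ge0).
\end{equation}

Let $V_k$ be the locus of $\xi_{-k}$ over $\Kbar$. Then (1) and (2) hold, and (2) shows that $V_k$ is defined over $K$. The $V_k$ have a common dimension $m$ and codimension $c$. We have $c\ge1$ because $\xi_0\in Z$, and $m\ge1$ because $\hh(\xi_0)=1$.

Suppose that $V_k=V_{k+q}$ with $q\ge1$. Then $\Phi^q$ sends each point of $V_k$ at which it is defined into $V_k$. So $V_k$ contains the orbit along an infinite arithmetic progression, contrary to Proposition~\ref{weak}. Thus the $V_k$ are distinct.

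Let $G$ be the graph of $\Phi^k$, and let $\widetilde V_k\subset G$ be the locus of $(\xi_{-k},\xi_0)$. Lemma~\ref{key} and \eqref{decay} give
$$\deg V_k\le Cb^{-k}\,(H_k\cdot H_0^{m-1}\cdot\widetilde V_k).$$
Fix $e$ such that $V_0$ is cut out by forms of degree $e$. The second projection $G\to X$ is a local isomorphism at the generic point of $\widetilde V_k$. So for any irreducible $Y\subset G$ strictly containing $\widetilde V_k$, some section of $eH_k$ vanishes on $\widetilde V_k$ but not on $Y$. We obtain a chain $G=Y_0\supset\dots\supset Y_c=\widetilde V_k$ in which $Y_{i+1}$ is a component of an effective divisor of class $eH_k$ on $Y_i$. As $H_0$ and $H_k$ are nef,
$$(H_k\cdot H_0^{m-1}\cdot\widetilde V_k)\le e^c(H_k^{c+1}\cdot H_0^{m-1}).$$
Therefore
\begin{equation}
\label{degree bound}
1\le\deg V_k\le Cb^{-k}\deg_{c+1}(k),
\end{equation}
and so $\lambda_{c+1}\ge b$.

The hypothesis $\lambda_3<\lambda_1$ means that $\mu_2\mu_3<1$. Hence $\mu_3<1$, and $\lambda_i\le\lambda_3<b$ for all $i\ge3$. It follows that $c=1$ and $\lambda_2\ge b$. By the choice of $b$, this forces $\lambda_2\ge\lambda_1$. Finally, (3) follows from \eqref{degree bound}, since $\lambda_2/b<\delta$.
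\end{proof}

\begin{cor}
\label{easy}
If $\Phi$ is birational, $d\ge3$ and $\lambda_2<\lambda_1$, then every Zariski dense orbit in $X(K)$ is generic.
\end{cor}

\begin{proof}
Here $\mu_3\le\mu_2<1\le\alpha(x)$, so the numerical hypotheses of Proposition~\ref{slow} hold.
\end{proof}

\section{Proof of the main result}
\label{main proof}

Let $\varphi\in\Kbar(X)$ be nonconstant. Put $\varphi_k=\varphi\circ\Phi^k$, and let $P_k=\varphi_k^*\cO_{\bP^1}(1)$, a nef divisor on a suitable model. If some $\varphi_r$ is algebraic over $\Kbar(\varphi_0,\dots,\varphi_{r-1})$, then so are all later $\varphi_k$. Let $F_\varphi$ be the algebraic closure in $\Kbar(X)$ of the field generated by all the $\varphi_k$. It has a transcendence basis $\varphi_0,\dots,\varphi_{r-1}$ with $1\le r\le d$, and it is stable under $\Phi^*$. So it defines dominant maps
$$\pi:X\dashrightarrow Y,\qquad g_\varphi:Y\dashrightarrow Y,\qquad\pi\circ\Phi=g_\varphi\circ\pi,$$
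with $\dim Y=r$. If $\Phi$ is birational, then $\Phi^*F_\varphi$ is algebraically closed in $\Kbar(X)$ and has transcendence degree $r$. It therefore equals $F_\varphi$, and $g_\varphi$ is birational.

The next lemma bounds $\lambda_1(g_\varphi)$ using only finitely many iterates.

\begin{lemma}
\label{window}
Let $D_k=\max_{0\le i<d}\deg\varphi_{k+i}$. For all $k\ge1$,
$$\lambda_1(g_\varphi)^k\le C\,D_0^{d-1}D_k,$$
where $C$ depends only on $X$ and $H$.
\end{lemma}

\begin{proof}
Write $g=g_\varphi$. On a suitable model of $Y$, the divisor $A=P_0+\dots+P_{r-1}$ is nef, and $(A^r)\ge1$. Put $e_k=((g^k)^*A\cdot A^{r-1})$. By \eqref{Siu}, the class $re_kA-(g^k)^*A$ is pseudoeffective. Pulling it back by $g^l$ and intersecting with $A^{r-1}$ gives $e_{k+l}\le re_ke_l$. Hence $\lambda_1(g)^k\le re_k$.

Now $e_k$ is a sum of $r^r$ numbers $(P_{k+i_1}\cdot P_{i_2}\cdots P_{i_r})$ with $0\le i_j<r$. Each is at most the number $(P_{k+i_1}\cdot P_{i_2}\cdots P_{i_r}\cdot H^{d-r})$ computed on a model of $X$, because the generic fibre of $\pi$ has degree at least $1$. On that model $(P_i\cdot H^{d-1})=\deg\varphi_i$, so $d(\deg\varphi_i)H-P_i$ is pseudoeffective by \eqref{Siu}. The lemma follows.
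\end{proof}

\begin{proposition}
\label{function}
Assume the hypotheses of Proposition~\ref{slow}. Suppose that $\lambda_1=\lambda_2$, or that $\Phi$ contracts no divisor. Then there is a nonconstant function $\varphi$ such that $\lambda_1(g_\varphi)<\lambda_1$ and some component of $\dv\varphi$ meets $\cO_\Phi(x)$ in a dense subset.
\end{proposition}

\begin{proof}
Let $E_1,\dots,E_s$ be the prime divisors contracted by $\Phi$. After a finite extension of $K$, they are defined over $K$. Since $X$ is smooth and $\Phi$ is defined outside codimension two, we can pull back divisors, and $\Phi^*\dv\psi=\dv(\psi\circ\Phi)$ for every nonzero function $\psi$. For the hypersurfaces of Proposition~\ref{slow} we have
\begin{equation}
\label{pullback}
\Phi^*V_k=V_{k+1}+\sum_{i=1}^sm_{k,i}E_i,\qquad0\le m_{k,i}\le C\delta^k.
\end{equation}
The bound holds because $\Phi^*$ is linear on $N^1(X)_\R$, and the degree is comparable to a norm on the pseudoeffective cone. The group $\Pic(X)$ of classes over $K$ is finitely generated, by the theorems of Lang-N\'eron and N\'eron-Severi \cite{Lang}. Let $\rho$ be its rank.

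Suppose first that $s=0$. Take $\mu_2<\delta<\lambda_1$. Some nontrivial finite sum $\sum a_lV_l$ is the divisor of a function $\varphi$. By \eqref{pullback}, $\dv\varphi_k=\sum a_lV_{k+l}$ for all $k$. So $\deg\varphi_k\le C\delta^k$, and Lemma~\ref{window} gives $\lambda_1(g_\varphi)\le\delta$.

Now suppose that $\lambda_1=\lambda_2$, so that $\mu_2=1<\lambda_1$. Take $\delta>1$ with
\begin{equation}
\label{delta}
\delta^{d(s+2)^2}<\lambda_1.
\end{equation}
By \eqref{pullback}, there is a constant $C_0>1$ such that the class of $V_k$ in $\Pic(X)\otimes\R$ has norm at most $C_0^{k+1}$. Let $J$ be a large integer, and put
$$N=(s+1)J,\qquad A=\lceil\delta^{(s+1)^2J}\rceil.$$
To each $(a_l)\in\{0,\dots,A\}^N$, indexed by $0\le l<N$, associate the class of $\sum a_lV_l$ in $\Pic(X)$ and the $sJ$ integers
$$\sum_la_lm_{k+l,i}\qquad(0\le k<J,\ 1\le i\le s).$$
The number of possible values of these data is at most
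$$C(NAC_0^N)^\rho\,(CNA\delta^{N+J})^{sJ}=A^{sJ}\,\delta^{s(s+2)J^2}\,e^{O(J\log J)}.$$
Since $(s+1)^2=s(s+2)+1$, this is less than $A^{sJ}A^J=A^N$ for large $J$. So two vectors have the same data. Their difference is a nonzero integer vector $(a_l)$ with $|a_l|\le A$, for which all $sJ$ sums vanish and $\sum a_lV_l=\dv\varphi$ for some $\varphi$. As the $V_l$ are distinct, $\varphi$ is nonconstant.

By \eqref{pullback} and induction,
$$\dv\varphi_k=\sum_la_lV_{k+l}\qquad(0\le k\le J).$$
For these $k$ and large $J$ we get $\deg\varphi_k\le CNA\delta^{N+J}\le\delta^{(s+2)^2J}$. Lemma~\ref{window} now gives
$$\lambda_1(g_\varphi)^{J-d}\le C\delta^{d(s+2)^2J},$$
with $C$ independent of $J$ and $\varphi$. By \eqref{delta}, $\lambda_1(g_\varphi)<\lambda_1$ once $J$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the orbit is not generic. By Proposition~\ref{slow}, $\lambda_2\ge\lambda_1$.

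\emph{Cases {\rm(a)} and {\rm(b)}.} Let $\varphi$ be given by Proposition~\ref{function}, and let $g=g_\varphi$. By Proposition~\ref{factor}, the multipliers of $g$ form a submultiset of $\mu_2,\dots,\mu_d$. Their product is $1$, since $g$ is birational. But $\mu_2\mu_3<1$ and $\mu_3<1$, so any two or more of $\mu_2,\dots,\mu_d$ have product less than $1$. Hence $Y$ is a curve. We take it smooth and projective, so that $g$ is an automorphism.

Since $\varphi$ factors through $\pi$, each component of $\dv\varphi$ is mapped by $\pi$ to a point. So there are $n\ge0$, $q\ge1$ and $y\in Y$ such that $\pi$ is defined at $x_n$ and $x_{n+q}$ and sends both to $y$. Then $g^q(y)=y$. For each $j\ge0$, the point $x_{n+jq}$ therefore lies either in $\pi^{-1}(y)$ or outside the domain of $\pi$. This contradicts Proposition~\ref{weak}.

\emph{Case {\rm(c)}.} By case (a), we may assume that $\lambda_1<\lambda_2$. We first show that the backward orbit of $x$ is generic. The closures of the sets $\{x_{-n}:n\ge n_0\}$ stabilize, as $n_0$ grows, to a closed set $X'$. The map $\Phi$ sends a dense subset of $X'$ into $X'$, and hence it does so for every point of $X'$ where it is defined. Thus $X'$ contains $\cO_\Phi(x)$, and $X'=X$. The first two dynamical degrees of $\Phi^{-1}$ are $\lambda_2$ and $\lambda_1$, in that order. So Corollary~\ref{easy} applies to $\Phi^{-1}$ and shows that the backward orbit is generic.

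The inequality $\lambda_2<\lambda_1^2$ is equivalent to $\mu_2^2<\lambda_2$. Choose $\delta>\mu_2$ and $a,b$ with
$$\lambda_1/\lambda_2<a<1<\delta^2<b<\lambda_2,$$
and let $V_k$ be given by Proposition~\ref{slow}. Choose $n\ge0$ and $q\ge1$ with $x_n,x_{n+q}\in V_0$. As $\Phi^{-q}$ is defined at $x_{n+q}$, we have $x_n\in V_0\cap V_q$. These are distinct surfaces in a smooth threefold, so their intersection contains an irreducible curve $\Gamma$ through $x_n$.

For every $k\ge0$, the map $\Phi^{-k}$ is a local isomorphism at $x_n$. The strict transform $\Gamma_k$ of $\Gamma$ under $\Phi^{-k}$ is therefore a curve through $x_{n-k}$, contained in $V_k\cap V_{k+q}$. Hence
\begin{equation}
\label{Bezout}
\deg\Gamma_k\le(H\cdot V_k\cdot V_{k+q})\le C\deg V_k\deg V_{k+q}\le C\delta^{2k}.
\end{equation}
Apply Lemma~\ref{recursive} to $\Phi^{-1}$ with $j=1$, obtaining $L$ and $Z$. Since the backward orbit is generic, $\Gamma_k\not\subset Z$ for large $k$. The positive integers $u_i=\deg\Gamma_{iL}$ cannot satisfy $u_{i+1}<a^Lu_i$ for all large $i$, because $a<1$. By Lemma~\ref{recursive}(2) and induction, $u_{i+1}\ge b^Lu_i$ for all large $i$. Since $b>\delta^2$, this contradicts \eqref{Bezout}.
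\end{proof}

Corollary~\ref{threefolds} follows from case (c). Indeed, $\lambda_2\ne\lambda_1^2$ implies $\lambda_2<\lambda_1^2$, and then $\lambda_1>1=\lambda_3$.

\section{Moving targets}
\label{moving targets}

We first show that heights grow regularly along a generic orbit.

\begin{lemma}
\label{regular growth}
Let $x\in X(K)$ have a generic orbit. Then $\alpha=\alpha(x)$ is a multiplier of $\Phi$. For each $\varepsilon>0$ there is a constant $C$ such that
$$h(x_{n+k})\le C\alpha^ke^{\varepsilon|k|}\,h(x_n)$$
for all $n\in\N$ and $k\in\Z$ with $n+k\ge0$.
\end{lemma}

\begin{proof}
By \eqref{one step}, $1\le\alpha<\infty$. Let $a,b,L$ be as in Lemma~\ref{recursive}, and put $u_i=h(x_{iL})$. The orbit meets $Z$ only finitely often. So either $u_{i+1}<a^Lu_i$ for all large $i$, or $u_{i+1}\ge b^Lu_i$ for all large $i$. In the first case $\alpha\le a$, and in the second $\alpha\ge b$. Hence $\alpha$ lies in none of the open intervals $(\mu_{j+1},\mu_j)$, and so it is a multiplier.

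If $a<b$ are slightly larger than $\alpha$, the first alternative holds. If they are slightly smaller, the second holds. This gives the inequality, for $k\ge0$ and $k\le0$ respectively, when $n$ and $k$ are multiples of $L$. In general, use \eqref{one step} to round $n+k$ down and $n$ up to multiples of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moving}]
By Lemma~\ref{regular growth}, $\alpha=\alpha(x)$ equals a simple multiplier $\mu_j$. Suppose that the theorem fails. Then, along an infinite set of $n$, there are forms $F_n$ of degree $D$, not vanishing on $X$, with $F_n(x_n)=0$ and $h(F_n)=o(h(x_n))$. Scale each $F_n$ so that one coefficient is $1$, and let $\cU$ be a nonprincipal ultrafilter containing this set of $n$. The limit form has small coefficients, vanishes at $\xi_0$, and does not vanish on $X$. On the other hand, the locus of $\xi_0$ over $\Kbar$ is $X$, because the orbit is generic.

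Adjoin the coefficients to $\Kbar$ one at a time, taking algebraic closures. We find a small field $\kappa$ over which the locus of $\xi_0$ is still $X$, and a small element $z\notin\kappa$ which is algebraic over $\kappa(\xi_0)$. All varieties below are taken over $\kappa$. The map $\Phi$ is still primitive over $\kappa$, since an invariant fibration could be spread out and specialized to one over $\Kbar$.

The fields $\kappa(\xi_{-k})$ increase with $k$, and each is isomorphic to $\kappa(X)$. The degree of $z$ over them is eventually constant. By Lemma~\ref{regular growth}, shifting all indices by a fixed amount does not change which elements are small. So we may assume that this degree is constant for all $k\ge0$. The minimal polynomial of $z$ over $\kappa(\xi_0)$ is then also its minimal polynomial over each $\kappa(\xi_{-k})$. One of its coefficients is not in $\kappa$. Write it as $\varphi(\xi_0)$, with $\varphi\in\kappa(X)$ nonconstant, and define $\varphi_k$ and $P_k$ as in Section~\ref{main proof}.

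Let $L$ be large; the constants below do not depend on $L$. Identify $\kappa(\xi_{-L})$ with $\kappa(X)$, so that $\xi_{-L},\xi_0,\xi_L$ correspond to the divisors $H_0,H_L,H_{2L}$. Let $X_L$ be a normal projective model resolving $\Phi^k$ and $\varphi_k$ for $k\le2L+d$. Put
$$B=\alpha^{-L}H_{2L}+\alpha^LH_0,\qquad\beta=\alpha^{-L}\hh(\xi_L)+\alpha^L\hh(\xi_{-L}).$$
By Lemma~\ref{regular growth}, $\beta\le e^{o(L)}$. Lemma~\ref{key}, applied to $(\xi_0,\xi_{-L},\xi_L)$ over $\kappa$, gives
\begin{equation}
\label{first}
(B^d)\le d\beta\,(H_L\cdot B^{d-1}).
\end{equation}

Since $\Phi$ is primitive, $\varphi_0,\dots,\varphi_{d-1}$ are algebraically independent. So $C(P_0+\dots+P_{d-1})-H_0$ is big for some $C$, and so is its pullback by $\Phi^L$. Likewise $CH_l-H_0$ is big for $0\le l<d$. Hence $CB_l-B$ is big, where $B_l=(\Phi^l)^*B$. Intersecting with nef classes, we obtain
\begin{equation}
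\label{second}
(H_L\cdot B^{d-1})\le C\sum_{l=0}^{d-1}(P_{L+l}\cdot B_l^{d-1})\le C\,(P_L\cdot B^{d-1}).
\end{equation}

\begin{claim}
\label{third}
We have $(P_L\cdot B^{d-1})\le C\beta\,(H_L^2\cdot B^{d-2})$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{third}]
Fix a projective model $W_0$ of $\kappa(\xi_0,z)$ with morphisms to $X$ and $\bP^1$ given by $\xi_0$ and $z$. Let $W$ be a normal projective model of $\kappa(\xi_{-L},z)$ which maps to both $X_L$ and $W_0$, and let $Q$ be the polar divisor of $z$ on $W$. The degree of $W\to X_L$ is independent of $L$.

The function $\varphi_L$ is a coefficient of the minimal polynomial of $z$ over $\kappa(X_L)$. Along each prime divisor of $X_L$, its order of pole is at most the sum of the orders of pole of the roots of that polynomial. This sum is the coefficient of the prime divisor in the pushforward of $Q$. Since $B$ is nef,
$$(P_L\cdot B^{d-1})_{X_L}\le(Q\cdot B^{d-1})_W.$$

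Now apply Lemma~\ref{key} to $(\xi_0,\xi_{-L},\xi_L)$ over the small field $\overline{\kappa(z)}$. The locus has dimension $d-1$. It is birational to a reduced geometric component of the generic fibre of $z:W\to\bP^1$. These components are conjugate over $\kappa(z)$. So intersection numbers of $H_0,H_L,H_{2L}$ on the locus and on $Q$ differ by a common positive factor, and the lemma gives
$$(Q\cdot B^{d-1})_W\le(d-1)\beta\,(Q\cdot H_L\cdot B^{d-2})_W.$$
Finally, for some $C$ independent of $L$, the divisor $CH_L-Q$ is the pullback of a big divisor on $W_0$. Hence $(Q\cdot H_L\cdot B^{d-2})_W\le C(H_L^2\cdot B^{d-2})_{X_L}$.
\end{proof}

Combining \eqref{first}, \eqref{second} and Claim~\ref{third}, we get
\begin{equation}
\label{final}
(B^d)\le e^{o(L)}(H_L^2\cdot B^{d-2}).
\end{equation}
Put $\nu_i=\lambda_i/\alpha^i$. We have $(B^d)\ge\alpha^{(d-2j)L}\deg_j(2L)$, while \eqref{mixed} gives
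$$(H_L^2\cdot B^{d-2})\le C\sum_{i=0}^{d-2}\alpha^{(d-2-2i)L}\deg_i(L)\deg_{i+2}(L).$$
Taking $L$-th roots in \eqref{final} and letting $L\to\infty$ yields $\nu_j^2\le\max_i\nu_i\nu_{i+2}$. However, $\nu_i/\nu_{i-1}=\mu_i/\alpha$, and $\alpha=\mu_j$ is simple. So $\nu_i$ attains its maximum exactly at $i=j-1$ and $i=j$. Thus $\nu_i\nu_{i+2}<\nu_j^2$ for every $i$, a contradiction.
\end{proof}

\section{Applications}
\label{applications}

We begin by showing that widely separated points of the orbit satisfy no fixed algebraic relation.

\begin{proposition}
\label{separated}
Assume the hypotheses of Theorem~\ref{moving}, and that $\alpha(x)>1$. For each closed set $Z\subsetneq X^s$ there is an $N$ such that $(x_{m_1},\dots,x_{m_s})\notin Z$ whenever $m_1\ge N$ and $m_{i+1}-m_i\ge N$ for all $i<s$.
\end{proposition}

\begin{proof}
For $s=1$ this says that the orbit is generic. Let $s\ge2$, and let $F$ be a multihomogeneous form vanishing on $Z$ but not on $X^s$. By induction, for large $N$ the form $F(x_{m_1},\dots,x_{m_{s-1}},\,\cdot\,)$ does not vanish on $X$. By Lemma~\ref{regular growth}, its height is at most
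$$C\sum_{i<s}h(x_{m_i})\le C\alpha(x)^{-N/2}h(x_{m_s}).$$
By Theorem~\ref{moving}, it does not vanish at $x_{m_s}$ if $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher rank}]
By \cite[Corollary 1.4]{BGT}, a dense orbit of an \'etale endomorphism over $\C$ is generic. Choose a finitely generated field $K$ over which $X$, $\Phi$, $x$, $V$ and a smooth projective model of $X$ are defined. A tail of the orbit lies in an open set common to $X$ and this model. Its arithmetic degree is a multiplier by Lemma~\ref{regular growth}, so it is simple and greater than $1$. The conclusion of Proposition~\ref{separated} depends only on a tail of the orbit and on a dense open subset, so it holds on $X$.

Let $S\subset\N^r$ be the set in the theorem, and let $\cU$ be any ultrafilter on $\N^r$ containing $S$. Only finitely many equations $n_i=n_j+c$ or $n_i=c$ hold $\cU$-almost everywhere. They define a basic set $T\in\cU$. We claim that $T\subset S$.

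Group the coordinates which are not constant on $T$ into classes, two coordinates being in the same class if their difference is constant on $T$. Let $m_1,\dots,m_s$ be the smallest coordinates of the classes. They parametrize $T$ by $\N^s$, and there is a morphism $\iota:X^s\to X^r$ such that
$$(x_{n_1},\dots,x_{n_r})=\iota(x_{m_1},\dots,x_{m_s})\quad\text{on }T.$$
Each component of $\iota$ is either constant or an iterate of $\Phi$ applied to one coordinate. If $s=0$, then $T$ is a single point of $S$. Otherwise, after renumbering, $m_1$ and all the differences $m_{i+1}-m_i$ tend to $+\infty$ along $\cU$. Since $S\cap T\in\cU$, Proposition~\ref{separated} forces $\iota^{-1}(V)=X^s$. Hence $T\subset S$.

If $S$ were not a finite union of basic sets, then the complements in $S$ of the basic subsets of $S$ would have the finite intersection property. An ultrafilter containing all of them would contradict the claim.
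\end{proof}

Next we consider products with an arbitrary system of slower growth. When the faster factor is a curve, a result of this type is \cite[Theorem 1.8]{XY}; see also \cite{SXY}.

\begin{cor}
\label{products}
Assume the hypotheses of Theorem~\ref{moving}. Let $\Psi$ be a rational self-map of a projective variety $Y$ over $K$, and let $y\in Y(K)$ have a well-defined orbit $(y_n)$ with $\alpha(y)<\alpha(x)$. Let $V\subset X\times Y$ be closed, and put $V'=\{y'\in Y:X\times\{y'\}\subset V\}$. Then for all large $n$, we have $(x_n,y_n)\in V$ if and only if $y_n\in V'$. In particular, if the orbit of $y$ is generic, so is the orbit of $(x,y)$ under $\Phi\times\Psi$.
\end{cor}

\begin{proof}
Define $V$ by finitely many bihomogeneous forms. If $y_n\notin V'$, then one of them specializes at $y_n$ to a form which does not vanish on $X$. This form has height $O(h(y_n))$, which is $o(h(x_n))$ by Lemma~\ref{regular growth}. Now apply Theorem~\ref{moving}.
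\end{proof}

We close with some classes of maps for which the geometric hypotheses are easy to check.

\begin{example}
Let $\Phi=\sigma_1\sigma_2$ be a product of two birational involutions of a smooth projective threefold, with $\lambda_1>1$. Then $\Phi$ is conjugate to its inverse, so $\lambda_1=\lambda_2$. By Theorem~\ref{main}(a), every dense orbit with $\alpha(x)>1$ is generic, however many divisors $\Phi$ contracts.

A birational self-map of a smooth projective threefold with trivial canonical class, in characteristic $0$, contracts no divisor. If $\lambda_2\ne\lambda_1^2$, then Theorem~\ref{main}(b) applies to all its dense orbits with $\alpha(x)=\lambda_1$.
\end{example}

\begin{example}
Let $\Phi$ be an automorphism of an irreducible quasiprojective variety over $\C$ of dimension at least $2$. Suppose that its multipliers are distinct and that no proper nonempty subset of them has product $1$. Then $\Phi$ is primitive, by Proposition~\ref{factor}, because any factor of a birational map is birational. So Theorem~\ref{higher rank} applies to every dense orbit of $\Phi$. This covers all surface automorphisms with $\lambda_1>1$, and all threefold automorphisms with $\lambda_1\ne\lambda_2$, $\lambda_2\ne\lambda_1^2$ and $\lambda_1\ne\lambda_2^2$.
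\end{example}

\end{document}
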